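\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\To}{\rightrightarrows}
\newcommand{\half}{\tfrac12}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\sffamily A short proof of the coincidence of autoconjugate\\
representers for linear monotone operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Averaging the Fitzpatrick function of a maximal monotone operator with its
conjugate is a way to produce an autoconjugate representer. Bauschke, Wang, and
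Yao proved that, for a continuous linear monotone operator on a reflexive space,
the Penot--Z\u{a}linescu average and the proximal average both equal
Ghoussoub's representer. Their proof depends on the general theorems asserting
that these averages are autoconjugate.

We give a short proof that needs none of this theory. The parallelogram law for
the duality pairing displays the common value before any infimum is taken, and
one application of Fenchel duality disposes of the remainder. The argument also
evaluates both averages for every maximal monotone linear relation.
\end{abstract}

\section{Introduction}

In all that follows,
\begin{equation*}
\text{$X$ is a reflexive real Banach space, paired with its dual $X^*$ by
$\scal{\cdot}{\cdot}$.}
\end{equation*}
We write $\|\cdot\|$ and $\|\cdot\|_*$ for the two norms, and we identify the
dual of $X\times X^*$ with $X^*\times X$.

An operator $A\colon X\To X^*$ is \emph{monotone} if
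$\scal{x-y}{x^*-y^*}\geq 0$ whenever $(x,x^*)$ and $(y,y^*)$ lie in its graph
$\gra A$. It is \emph{maximal monotone} if, in addition, no larger graph has
this property. Such operators can be studied by convex analysis through the
following function.

\begin{definition}[Fitzpatrick] (See \cite{Fitz}.)
For $A\colon X\To X^*$ and $(x,x^*)\in X\times X^*$, put
\begin{equation}\label{e:F}
F_A(x,x^*)=\sup_{(y,y^*)\in\gra A}\;
\scal{x}{y^*}+\scal{y}{x^*}-\scal{y}{y^*}.
\end{equation}
\end{definition}

Let $F\colon X\times X^*\to\RX$, and let $\intercal$ denote the interchange of
the two variables, so that $F^{*\intercal}(x,x^*)=F^*(x^*,x)$. One calls $F$
\emph{autoconjugate} if $F^{*\intercal}=F$, and a \emph{representer} for $A$ if
$\gra A$ is exactly the set on which $F=\scal{\cdot}{\cdot}$. Svaiter \cite{Sv}
and Penot \cite{Penot} showed nonconstructively that each maximal monotone
operator has an autoconjugate representer. Explicit formulas came later.

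\begin{definition}
Let $A\colon X\To X^*$ be maximal monotone, and let $(x,x^*)\in X\times X^*$.
The function of Penot and Z\u{a}linescu \cite{PZ} is
\begin{equation}\label{e:A}
\mathcal A_A(x,x^*)=\inf_{y^*\in X^*}\;
\half F_A(x,x^*+y^*)+\half F_A^{*\intercal}(x,x^*-y^*),
\end{equation}
and the proximal average of Bauschke and Wang \cite{BW} is
\begin{equation}\label{e:B}
\mathcal B_A(x,x^*)=\inf_{(y,y^*)\in X\times X^*}\;
\half F_A(x+y,x^*+y^*)+\half F_A^{*\intercal}(x-y,x^*-y^*)+j(y,y^*),
\end{equation}
where $j(y,y^*)=\half\|y\|^2+\half\|y^*\|_*^2$.
\end{definition}

\begin{definition}
Let $A\colon X\to X^*$ be continuous, linear, and monotone. Put
$A_+=\half(A+A^*)$, $A_\circ=\half(A-A^*)$, and
$q_A(x)=\half\scal{x}{Ax}$; note that $q_A=q_{A_+}$. The function of Ghoussoub
\cite{Gh} is
\begin{equation}\label{e:C}
\mathcal C_A(x,x^*)=q_{A_+}(x)+q_{A_+}^*(x^*-A_\circ x).
\end{equation}
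\end{definition}

Bauschke, Wang, and Yao \cite[Theorem~3.1]{BWY} discovered that, for such $A$,
the autoconjugate representers $\mathcal A_A$, $\mathcal B_A$, and
$\mathcal C_A$ are one and the same function. Theirs is the only proof we know
of. It computes $\mathcal A_A$, and then obtains
$\mathcal B_A\geq\mathcal A_A$ by a separate, longer computation. Equality
follows because comparable autoconjugate functions are equal. This step needs
the autoconjugacy of $\mathcal A_A$ and $\mathcal B_A$, which is imported from
\cite{PZ} and \cite{BW}. The autoconjugacy of $\mathcal C_A$ is derived there
from the theorem of Simons and Z\u{a}linescu on partial infimal convolutions
\cite[Theorem~4.2]{SZ05}.

We prove the whole statement, including autoconjugacy and the representer
property, from two textbook facts about convex functions
(Theorem~\ref{t:main}). The new point is to express $F_A$ through the residual
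$x^*-Ax$. The parallelogram law then splits the expression minimized in
\eqref{e:A} and \eqref{e:B} into the desired function plus an explicit
remainder; see \eqref{e:key}. The remainder is minimized by inspection for
$\mathcal A_A$. For $\mathcal B_A$ we use the Fenchel duality argument from
Simons and Z\u{a}linescu's proof \cite{SZ04} of Rockafellar's surjectivity
theorem, which shrinks to a few lines in this setting.

Section~\ref{s:aux} states the two facts and proves two short propositions.
Section~\ref{s:coin} completes the proof. Section~\ref{s:rel}, on which nothing
else depends, carries the argument over to linear relations.

As usual, $f^*$ is the Fenchel conjugate of $f$, and $\iota_S$ is the function
equal to $0$ on $S$ and to $+\infty$ elsewhere. Results of \cite{BWY} are
numbered as in its arXiv version.

\section{Auxiliary Results}\label{s:aux}

\begin{fact}[Fenchel--Moreau--Rockafellar]\label{f:Fenchel}
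{\rm (See \cite[Theorems~1.11 and~1.12]{Brezis}.)}
Let $Z$ be a real Banach space, and let $f\colon Z\to\RX$ be proper, lower
semicontinuous, and convex.
\begin{enumerate}
\item[\rm(i)] $f^{**}=f$ on $Z$.
\item[\rm(ii)] If $g\colon Z\to\RR$ is continuous and convex, then
$\inf(f+g)=\sup_{z^*\in Z^*}\big(-f^*(z^*)-g^*(-z^*)\big)$.
\end{enumerate}
\end{fact}

In this section, $A\colon X\to X^*$ is continuous, linear, and monotone, and
$q=q_A$. Being a nonnegative quadratic form, $q$ is convex. Since $q(0)=0$ and
$q(2h)=4q(h)$, we have
\begin{equation}\label{e:hom}
(\forall u^*\in X^*)\quad q^*(u^*)\geq0\quad\text{and}\quad
q^*(2u^*)=4q^*(u^*).
\end{equation}
For $u^*\in X^*$, define
\begin{equation}\label{e:f}
f_{u^*}\colon X\times X^*\to\RX\colon(y,y^*)\mapsto
\begin{cases}
\scal{y}{y^*},&\text{if $y^*=Ay+u^*$;}\\
+\infty,&\text{otherwise.}
\end{cases}
\end{equation}
The domain of $f_{u^*}$ is a closed affine subspace, on which $f_{u^*}$ equals
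$2q(y)+\scal{y}{u^*}$. Hence $f_{u^*}$ is proper, lower semicontinuous, and
convex.

The first proposition is a variant of the formulas in
\cite[Theorem~2.3(i)]{BBW} and \cite[Proposition~2.3]{BWY}.

\begin{proposition}\label{p:Fitz}
For every $(x,x^*)\in X\times X^*$,
\begin{equation}\label{e:Fitz}
F_A(x,x^*)=\scal{x}{x^*}+\half q^*(x^*-Ax)
\quad\text{and}\quad
F_A^{*\intercal}(x,x^*)=f_0(x,x^*).
\end{equation}
\end{proposition}

\begin{proof}
Substituting $y=x+\half h$, we get
\begin{equation*}
F_A(x,x^*)-\scal{x}{x^*}=\sup_{y\in X}\;\scal{y-x}{x^*-Ay}
=\half\sup_{h\in X}\big(\scal{h}{x^*-Ax}-q(h)\big).
\end{equation*}
Next, \eqref{e:F} says that $F_A=f_0^{*\intercal}$. So
$F_A^{*\intercal}=f_0^{**}=f_0$ by Fact~\ref{f:Fenchel}(i).
\end{proof}

The proof of the second proposition follows the idea of \cite{SZ04}.

\begin{proposition}\label{p:zero}
For every $u^*\in X^*$, we have $\inf(f_{u^*}+j)=0$.
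\end{proposition}

\begin{proof}
Let $(z,z^*)\in X\times X^*$. Then $j(z,z^*)\geq\|z\|\,\|z^*\|_*
\geq-\scal{z}{z^*}$, so the infimum is nonnegative. Testing the supremum that
defines $f_{u^*}^*(z^*,z)$ at the point $(z,Az+u^*)$ gives
\begin{equation*}
f_{u^*}^*(z^*,z)\geq\scal{z}{z^*}+\scal{z}{Az+u^*}-\scal{z}{Az+u^*}
=\scal{z}{z^*}.
\end{equation*}
Since $j^*(-z^*,-z)=j(z,z^*)$, it follows that
$f_{u^*}^*(z^*,z)+j^*(-z^*,-z)\geq0$. By Fact~\ref{f:Fenchel}(ii), the infimum
is therefore also nonpositive.
\end{proof}

\section{Coincidence}\label{s:coin}

\begin{theorem}[Bauschke--Wang--Yao]\label{t:main}
Suppose that $A\colon X\to X^*$ is continuous, linear, and monotone, and put
\begin{equation}\label{e:H}
H\colon X\times X^*\to\RX\colon(x,x^*)\mapsto
\scal{x}{x^*}+q_{A_+}^*(x^*-Ax).
\end{equation}
Then $\mathcal A_A=\mathcal B_A=\mathcal C_A=H$, and this function is an
autoconjugate representer for $A$.
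\end{theorem}

\begin{proof}
Fix $(x,x^*)\in X\times X^*$, and write $q=q_A=q_{A_+}$ and $u^*=x^*-Ax$.

\medskip
\emph{Claim~1:} $\mathcal A_A=\mathcal B_A=H$.\\
For every $(y,y^*)\in X\times X^*$, we have
\begin{equation}\label{e:key}
\half F_A(x+y,x^*+y^*)+\half F_A^{*\intercal}(x-y,x^*-y^*)
=H(x,x^*)+f_{u^*}(y,y^*).
\end{equation}
Indeed, if $y^*\neq Ay+u^*$, then $x^*-y^*\neq A(x-y)$, and both sides are
$+\infty$ by \eqref{e:f} and \eqref{e:Fitz}. If $y^*=Ay+u^*$, then
$x^*-y^*=A(x-y)$ and $x^*+y^*-A(x+y)=2u^*$. By \eqref{e:Fitz} and
\eqref{e:hom}, the left side is then
\begin{equation*}
\half\scal{x+y}{x^*+y^*}+\tfrac14q^*(2u^*)+\half\scal{x-y}{x^*-y^*}
=\scal{x}{x^*}+q^*(u^*)+\scal{y}{y^*},
\end{equation*}
which is the right side. Inserting \eqref{e:key} into \eqref{e:A} and
\eqref{e:B} gives
\begin{equation*}
\mathcal A_A(x,x^*)=H(x,x^*)+\inf f_{u^*}(0,\cdot)
\quad\text{and}\quad
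\mathcal B_A(x,x^*)=H(x,x^*)+\inf(f_{u^*}+j).
\end{equation*}
Both infima are $0$: the first by \eqref{e:f}, the second by
Proposition~\ref{p:zero}.

\medskip
\emph{Claim~2:} $\mathcal C_A=H$.\\
Since $q(x+h)=q(x)+\scal{h}{A_+x}+q(h)$ and $\scal{x}{A_\circ x}=0$,
\begin{align*}
\mathcal C_A(x,x^*)
&=q(x)+\sup_{h\in X}\big(\scal{x+h}{x^*-A_\circ x}-q(x+h)\big)\\
&=\scal{x}{x^*}+\sup_{h\in X}\big(\scal{h}{x^*-Ax}-q(h)\big)=H(x,x^*).
\end{align*}

\emph{Claim~3:} $\mathcal C_A=H$ is an autoconjugate representer for $A$.\\
Write the points of $X\times X^*$ as $(y,A_\circ y+v^*)$. Since
$\scal{x}{A_\circ y}=-\scal{y}{A_\circ x}$, the variables separate, and
Fact~\ref{f:Fenchel}(i) yields
\begin{align*}
\mathcal C_A^*(x^*,x)
&=\sup_{y,\,v^*}\big(\scal{y}{x^*}+\scal{x}{A_\circ y+v^*}-q(y)-q^*(v^*)\big)\\
&=q^*(x^*-A_\circ x)+q^{**}(x)=\mathcal C_A(x,x^*).
\end{align*}
Finally, $H(x,x^*)=\scal{x}{x^*}$ means that $q^*(u^*)=0$, i.e., that
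$t\scal{h}{u^*}\leq t^2q(h)$ for all $h\in X$ and $t\in\RR$. This holds if and
only if $u^*=0$, i.e., $x^*=Ax$.
\end{proof}

\begin{remark}
We add three comments on the proof.
\begin{enumerate}
\item[(i)] The direct conjugation in Claim~3 is the standard one for
Ghoussoub's function \cite{Gh}, and Claim~2 is the translation used in
\cite[Proposition~2.2]{BWY}. The expression $f_{u^*}+j$ is implicit in the
estimate for $\mathcal B_A$ in \cite{BWY}, where it is only bounded from below.
\item[(ii)] Proposition~\ref{p:zero} is a variational form of the surjectivity
of $A+J$, where $J$ is the duality mapping. In a Hilbert space the infimum is
attained at $y=-y^*=-(\Id+A)^{-1}u^*$. By \eqref{e:key}, the proposition is
equivalent to $\mathcal B_A(x,x^*)=H(x,x^*)$ wherever $H$ is finite, so every
proof of the theorem contains it at those points.
\item[(iii)] Comparing \eqref{e:Fitz} with \eqref{e:H} shows that the common
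value is $2F_A-\scal{\cdot}{\cdot}$.
\end{enumerate}
\end{remark}

\section{Linear Relations}\label{s:rel}

The formula $2F_A-\scal{\cdot}{\cdot}$ makes sense without continuity or
single-valuedness, and so does the proof. In \cite[Theorem~6.4]{BWY},
$\mathcal A_A$ and $\mathcal B_A$ are computed when $A^{-1}$ is continuous,
symmetric, and one-to-one. The next result covers every linear graph.

\begin{theorem}
Suppose that $A\colon X\To X^*$ is maximal monotone and that $L=\gra A$ is a
linear subspace. Then
\begin{equation}
\mathcal B_A=2F_A-\scal{\cdot}{\cdot}
\quad\text{and}\quad
\mathcal A_A=\mathcal B_A+\iota_{\dom A\times X^*}.
\end{equation}
\end{theorem}

\begin{proof}
Write $c=\scal{\cdot}{\cdot}$ and $D=F_A-c$, so that
$D(z)=\sup_{w\in L}\big(-c(z-w)\big)$ for $z\in X\times X^*$. By maximality,
$L$ is closed and $D\geq0$ (see \cite{Fitz}). By linearity, $D$ is invariant
under translations by elements of $L$, and $D(2z)=4D(z)$. Since $c$ is a
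nonnegative quadratic form on $L$, each function $g_z=c+\iota_{z+L}$ is proper,
lower semicontinuous, and convex. As in Proposition~\ref{p:Fitz}, we get
$F_A^{*\intercal}=g_0$; this formula is also in \cite{BWY2}.

Fix $z=(x,x^*)$. If $v\in z+L$, then $D(z+v)=D(2z)=4D(z)$. Together with
$\half c(z+v)+\half c(z-v)=c(z)+c(v)$, this gives the analogue of
\eqref{e:key}:
\begin{equation*}
(\forall v\in X\times X^*)\quad
\half F_A(z+v)+\half F_A^{*\intercal}(z-v)=c(z)+2D(z)+g_z(v).
\end{equation*}
Clearly $\inf g_z(0,\cdot)=\iota_{\dom A}(x)$. Moreover,
$g_z^{*\intercal}(p)=c(p)+D(p-z)\geq c(p)$ for every $p\in X\times X^*$, so
$\inf(g_z+j)=0$ as in Proposition~\ref{p:zero}. Since $c+2D=2F_A-c$, both
formulas follow.
\end{proof}

\end{document}
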